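\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tplus}{\mathbin{\tilde{+}}}
\newcommand{\narr}{\mathcal{NAR}}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lin}{lin}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Narrow operators and minimal norming sets]
{Narrow operators, rich subspaces and minimal norming sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a Banach space with the Daugavet property. We give a short
proof of the theorem of Kadets, Shvidkoy and Werner that an operator on
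$X$ which fixes no copy of $\ell_1$ is narrow, and even belongs to the
central part of the class of narrow operators. The proof uses only the
Hahn--Banach theorem, weak$^*$ compactness and Zorn's lemma. We also
obtain short proofs of their theorems on strong Radon--Nikod\'ym
operators and on the coincidence of rich and wealthy subspaces.
\end{abstract}

\maketitle

\section{Introduction}

In the terminology of \cite{KSSW}, a Banach space $X$ has the
\emph{Daugavet property} when
\begin{equation}\label{DE}
\|\Id+T\|=1+\|T\|
\end{equation}
holds for all rank-one operators $T\colon X\to X$. The basic examples
are $C[0,1]$ and $L_1[0,1]$; the subject is surveyed in \cite{KMRW}.
On such a space (\ref{DE}) extends to strong Radon--Nikod\'ym operators
\cite{KSSW} and to operators fixing no copy of $\ell_1$ \cite{Shv}.

Kadets, Shvidkoy and Werner \cite{KSW} strengthened these results by
means of \emph{narrow operators}. These may take values in any Banach
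space, and they satisfy (\ref{DE}) when they map $X$ into itself. The
deepest theorem of that paper, \cite[Th.~4.13]{KSW}, says that an
operator fixing no copy of $\ell_1$ is narrow and stays narrow when any
other narrow operator is added to it. Its proof factors the operator as
in \cite{DFJP}, reduces the problem to separable spaces, and applies a
version for directed sets of Rosenthal's theorem on weak$^*$ sequential
limits in the bidual \cite{Ros78}. It also needs Bourgain's lemma on
convex combinations of slices. Another proof of narrowness, through
slicely countably determined sets, was found by Avil\'es, Kadets,
Mart\'{\i}n, Mer\'{\i} and Shepelska \cite[Cor.~5.14]{AKMMS}; see
\cite{KS} for sums of operators in that setting. This approach again
uses a separable reduction and Bourgain's lemma, and it rests on
Todor\v{c}evi\'c's work on Rosenthal compacta \cite{Tod}.

The purpose of this note is to prove the full theorem without any of
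these tools, and without Rosenthal's $\ell_1$-theorem. In
Section~\ref{sec2} we assume that the conclusion fails, separate by the
Hahn--Banach theorem, and pass to a minimal norming set of the resulting
pairs of functionals (Lemma~\ref{minimal}). In Section~\ref{sec3} this
lemma settles the case of finite rank and then produces a family of
dense weakly open sets. Section~\ref{sec4} intersects these sets to
write down a copy of $\ell_1$ fixed by the operator, which proves the
main result, Theorem~\ref{main}. Nothing but the definitions is taken
from \cite{KSW}.

Two further theorems of \cite{KSW} come at little extra cost. The one on
strong Radon--Nikod\'ym operators is proved at the end of
Section~\ref{sec3}, and Section~\ref{sec5} shows that the equivalence of
richness and wealth follows directly from the case of finite rank. We do
not revisit the results of \cite{KSW} that are specific to $C(K)$ and
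$L_1$.

Several ingredients are classical. The minimality argument is the one
familiar from the Shilov boundary and from irreducible maps of compact
spaces. Separation of convex subsets of the range also underlies
\cite{AKMMS}. The last step is Rosenthal's estimate for independent
sequences \cite[Prop.~4]{Ros74}, and obtaining such a sequence by
repeatedly splitting open sets goes back to \cite{OR}. What appears to be
new is Lemma~\ref{minimal} and the way it connects these ideas.

As in \cite{KSW}, spaces are real, and $B(X)$ and $S(X)$ are the closed
unit ball and the unit sphere of $X$. Subspaces are closed. An operator
on $X$ is a bounded linear map from $X$ into some Banach space. Subsets
of dual spaces always carry the relative weak$^*$ topology.

\section{Strong Daugavet operators}\label{sec2}

For operators $R\colon X\to E$ and $T\colon X\to Y$, let
$R\tplus T\colon X\to E\oplus_1Y$ be the operator $z\mapsto(Rz,Tz)$, so
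that
\[
\|(R\tplus T)z\|=\|Rz\|+\|Tz\|.
\]
Operators which define the same seminorm on $X$ are identified. With
this convention $\tplus$ is commutative and associative.

\begin{definition}[\cite{KSW}]\label{defSD}
An operator $T$ on $X$ is a \emph{strong Daugavet operator} if, given
$x,y\in S(X)$ and $\eps>0$, one can find $z\in S(X)$ with
$\|x+z\|>2-\eps$ and $\|T(z-y)\|<\eps$.
\end{definition}

The following lemma turns one failure of this condition into a statement
about all open subsets of a set of functionals.

\begin{lemma}\label{minimal}
Let $R$ and $T\colon X\to Y$ be operators on $X$ such that $R\tplus T$
is not a strong Daugavet operator. Then there are $y\in S(X)$, $\eps>0$
and a non-empty set $K\subset B(Y^*)$ with the following property. For
every non-empty open subset $U$ of $K$ there are $u\in S(X)$ and
$\eta>0$ such that, for $z\in S(X)$,
\begin{equation}\label{key}
\left.
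\begin{aligned}
\|u+z\|&>2-\eta\\
\|R(z-y)\|&<\eps
\end{aligned}
\right\}
\ \Longrightarrow\
g(T(z-y))\ge2\eps\ \text{ for some }g\in U.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that Definition~\ref{defSD} fails for $R\tplus T$ at $x$, $y$
and $\eps_0$. Take $0<\eps<1/2$ with
$\eps(4+2\|R\|+2\|T\|)\le\eps_0$. Then no $z\in B(X)$ satisfies
\[
\|x+z\|>2-2\eps,\qquad \|R(z-y)\|<\eps,\qquad \|T(z-y)\|<2\eps,
\]
since $z/\|z\|$, being within $2\eps$ of $z$, would meet the
requirements of the definition. For $f\in B(X^*)$ consider the convex
set
\[
C_f=\{z\in B(X)\colon f(x+z)>2-2\eps,\ \|R(z-y)\|<\eps\}.
\]
We have just seen that $T(C_f-y)$ misses the open ball of radius $2\eps$
about $0$. By the Hahn--Banach theorem, every $f\in B(X^*)$ is therefore
the first coordinate of a point of
\[
M=\{(f,g)\in B(X^*)\times B(Y^*)\colon
g(T(z-y))\ge2\eps\text{ for all }z\in C_f\}.
\]
The set $M$ is compact, because each $z\in B(X)$ with
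$\|R(z-y)\|<\eps$ imposes on $(f,g)$ the closed condition
``$f(x+z)\le2-2\eps$ or $g(T(z-y))\ge2\eps$''.

Call a closed set $L\subset M$ \emph{norming} if for every $v\in X$
there is $(f,g)\in L$ with $f(v)=\|v\|$. Then $M$ is norming, and by
compactness so is the intersection of any chain of norming sets. Zorn's
lemma gives a minimal norming set $L$. Put
\[
K=\{g\colon (f,g)\in L\text{ for some $f$ with }f(x)>1-\eps\};
\]
this set is non-empty since $L$ is norming.

Let $U$ be a non-empty open subset of $K$. Then
\[
V=\{(f,g)\in L\colon f(x)>1-\eps,\ g\in U\}
\]
is a non-empty open subset of $L$, so the compact set $L\setminus V$ is
not norming. Hence there are $u\in S(X)$ and $0<\eta\le\eps$ such that
$f(u)\le1-\eta$ for all $(f,g)\in L\setminus V$. Let $z\in S(X)$ satisfy
the left-hand side of (\ref{key}), and choose $(f,g)\in L$ with
$f(u+z)=\|u+z\|$. Then $f(u)>1-\eta$ and $f(z)>1-\eta$. The first
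inequality forces $(f,g)\in V$; that is, $g\in U$ and $f(x)>1-\eps$.
Together with the second inequality this gives $z\in C_f$, and so
$g(T(z-y))\ge2\eps$.
\end{proof}

\section{Narrow operators}\label{sec3}

\begin{definition}[\cite{KSW}]
An operator $R$ on $X$ is \emph{narrow} if $R\tplus x^*$ is a strong
Daugavet operator for all $x^*\in X^*$. The class of narrow operators on
$X$ is denoted by $\narr(X)$.
\end{definition}

Our first use of Lemma~\ref{minimal} is to pass from one functional to
finitely many. In \cite{Shv} and \cite{KSW} this step is made with
Bourgain's lemma.

\begin{prop}\label{finite}
For an operator $R$ on $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $R$ is narrow.
\item[(ii)] For all $x,y\in S(X)$, $x^*\in X^*$ and $\eps>0$ there is
$z\in S(X)$ with $\|x+z\|>2-\eps$, $\|R(z-y)\|<\eps$ and
$x^*(z-y)<\eps$.
\item[(iii)] $R\tplus F$ is a strong Daugavet operator for every
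finite-rank operator $F$ on~$X$.
\end{enumerate}
In particular, if $R$ is narrow and $F$ has finite rank, then
$R\tplus F$ is narrow.
\end{prop}

\begin{proof}
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are trivial.
Assume (ii), and suppose that $R\tplus F$ is not a strong Daugavet
operator for some $F\colon X\to Y$ with $\dim Y<\infty$. Take $y$,
$\eps$ and $K$ from Lemma~\ref{minimal}, and fix $g_0\in K$. As $Y$ is
finite-dimensional,
\[
U=\{g\in K\colon\|F^*g-F^*g_0\|<\eps/2\}
\]
is open in $K$; let $u$ and $\eta$ correspond to it. By (ii) there is
$z\in S(X)$ with $\|u+z\|>2-\eta$, $\|R(z-y)\|<\eps$ and
$g_0(F(z-y))<\eps$. Since $\|z-y\|\le2$, we get $g(F(z-y))<2\eps$ for
all $g\in U$, contrary to (\ref{key}). This proves (iii). For the last
assertion apply (iii) to the operators $F\tplus x^*$.
\end{proof}

\begin{cor}\label{zero}
If $X$ has the Daugavet property, then the zero operator, and hence
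every finite-rank operator on $X$, is narrow.
\end{cor}

\begin{proof}
We check (ii) for $R=0$ by the standard argument of \cite{KSSW}. It is
enough to consider $\|x^*\|=1$. By (\ref{DE}) there is $z\in S(X)$ with
$\|z-x^*(z)x\|>2-\eps/2$. Then $|x^*(z)|>1-\eps/2$, and after a change
of sign $x^*(z)<-1+\eps/2$. Thus $\|x+z\|>2-\eps$ and $x^*(z-y)<\eps$.
\end{proof}

For narrow $R$ we can now restate Lemma~\ref{minimal} in topological
terms.

\begin{prop}\label{dense}
Let $R$ be narrow, let $T\colon X\to Y$ be an operator, and suppose that
$R\tplus T$ is not narrow. Then there are a set $A\subset S(X)$, a point
$y\in A$, a number $\eps>0$ and a non-empty set $K\subset B(Y^*)$ such
that, for every non-empty open subset $U$ of $K$, the set
\[
D(U)=\{z\in A\colon g(T(z-y))>\eps\text{ for some }g\in U\}
\]
is open and dense in the relative weak topology of $A$.
\end{prop}

\begin{proof}
For some $x^*$ the operator $(R\tplus x^*)\tplus T$ is not a strong
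Daugavet operator, and $R_1=R\tplus x^*$ is narrow by
Proposition~\ref{finite}. Apply Lemma~\ref{minimal} to $R_1$ and $T$ to
get $y$, $\eps$ and $K$, and put
\[
A=\{z\in S(X)\colon\|R_1(z-y)\|<\eps\}.
\]
Clearly $D(U)$ is weakly open in $A$. A basic weak neighbourhood of a
point $z_0\in A$ has the form $W=\{z\colon\|F(z-z_0)\|<1\}$ with $F$ of
finite rank. Let $u$ and $\eta$ correspond to $U$. Since $R_1\tplus F$
is a strong Daugavet operator, there is $z\in S(X)\cap W$ with
\[
\|u+z\|>2-\eta,\qquad \|R_1(z-z_0)\|<\eps-\|R_1(z_0-y)\|.
\]
Then $z\in A$, and $z\in D(U)$ by (\ref{key}).
\end{proof}

As a first application, which is not needed for Theorem~\ref{main}, we
recover \cite[Th.~3.13]{KSW}. An operator $T$ is a \emph{strong
Radon--Nikod\'ym operator} if $\overline{T(B(X))}$ has the
Radon--Nikod\'ym property. We use the standard fact that every non-empty
closed convex subset of such a set is the closed convex hull of its
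strongly exposed points \cite[Ch.~5]{BL}.

\begin{thm}\label{SRN}
If $R$ is narrow and $T$ is a strong Radon--Nikod\'ym operator on $X$,
then $R\tplus T$ is narrow.
\end{thm}

\begin{proof}
If not, take $A$, $y$, $\eps$ and $K$ from Proposition~\ref{dense}, and
let $C$ be the closed convex hull of $T(A)$. Some convex combination
$\sum_{k=1}^n\lambda_kc_k$ of strongly exposed points of $C$ lies within
$\eps/2$ of $Ty$. Choose open half-spaces $H_k\ni c_k$ with
$\diam(H_k\cap C)<\eps/2$. Each $H_k$ meets $T(A)$, so
$A\cap T^{-1}(H_k)$ is non-empty and weakly open in $A$. Starting from
$U_0=K$, pick successively $z_k\in D(U_{k-1})\cap T^{-1}(H_k)$ and put
\[
U_k=\{g\in U_{k-1}\colon g(T(z_k-y))>\eps\},
\]
a non-empty open subset of $K$. For $g\in U_n$ we reach the
contradiction
\[
\eps<g\Bigl(\sum_{k=1}^n\lambda_kTz_k-Ty\Bigr)
\le\sum_{k=1}^n\lambda_k\|Tz_k-c_k\|+\frac\eps2<\eps.\qedhere
\]
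\end{proof}

\section{Operators fixing no copy of $\ell_1$}\label{sec4}

An operator on $X$ \emph{fixes a copy of} $\ell_1$ if it is bounded from
below on a subspace of $X$ isomorphic to $\ell_1$. The \emph{central
part} $\cp(\narr(X))$ is the intersection of all maximal
$\tplus$-semigroups contained in $\narr(X)$. Here is
\cite[Th.~4.13]{KSW}.

\begin{thm}\label{main}
Suppose that $X$ has the Daugavet property and that $T\colon X\to Y$
fixes no copy of $\ell_1$. Then $R\tplus T$ is narrow for every narrow
operator $R$ on $X$. Consequently $T$ is narrow, and
$T\in\cp(\narr(X))$.
\end{thm}

\begin{proof}
Suppose that $R$ is narrow and $R\tplus T$ is not, and take $A$, $y$,
$\eps$ and $K$ from Proposition~\ref{dense}. We construct points
$z_n\in A$ and non-empty open subsets $U_s$ of $K$, indexed by the
finite $0$-$1$ sequences $s$, beginning with $U_\emptyset=K$.

Assume that $U_s$ has been defined for all $s$ of length $n-1$, and
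choose $g_s\in U_s$ for each of them. The finitely many sets $D(U_s)$
are weakly open and dense in $A$, so their intersection is weakly dense
in $A$. It therefore contains a point $z_n$ of the weak neighbourhood
\[
\{z\in A\colon g_s(T(z-y))<\eps/2\text{ for all $s$ of length }n-1\}
\]
of $y$. Put $v_n=z_n-y$ and
\[
U_{s0}=\{g\in U_s\colon g(Tv_n)<\eps/2\},\qquad
U_{s1}=\{g\in U_s\colon g(Tv_n)>\eps\}.
\]
Both sets are open in $K$. The first contains $g_s$, and the second is
non-empty because $z_n\in D(U_s)$. This completes the construction.

Given real numbers $a_1,\dots,a_n$, let $s_k=1$ if $a_k\ge0$ and $s_k=0$
otherwise, and let $t_k=1-s_k$. For $g\in U_s$ and $h\in U_t$ we have
$a_k(g-h)(Tv_k)\ge|a_k|\eps/2$ for every $k\le n$. As $\|g-h\|\le2$ and
$\|v_k\|\le2$, it follows that
\[
\frac\eps4\sum_{k=1}^n|a_k|
\le\Bigl\|T\sum_{k=1}^na_kv_k\Bigr\|
\le\|T\|\,\Bigl\|\sum_{k=1}^na_kv_k\Bigr\|
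\le2\|T\|\sum_{k=1}^n|a_k|.
\]
Thus the $v_k$ span a copy of $\ell_1$ on which $T$ is bounded from
below. This contradiction proves the first assertion.

By Corollary~\ref{zero} we may take $R=0$, so $T$ is narrow. Finally,
let $\mathcal M$ be a maximal semigroup in $\narr(X)$. By the first
assertion all the operators $R\tplus T\tplus\cdots\tplus T$ with
$R\in\mathcal M\cup\{0\}$ are narrow. Hence $\mathcal M$ and $T$
generate a semigroup in $\narr(X)$, and $T\in\mathcal M$ by maximality.
\end{proof}

\section{Rich subspaces}\label{sec5}

\begin{definition}[\cite{KSW}]
Let $X$ have the Daugavet property. A subspace $Y\subset X$ is
\emph{rich} if the quotient map $X\to X/Y$ is narrow. It is
\emph{wealthy} if every subspace $Z$ with $Y\subset Z\subset X$ has the
Daugavet property.
\end{definition}

By Theorems \ref{SRN} and~\ref{main}, $Y$ is rich whenever $X/Y$ has the
Radon--Nikod\'ym property or contains no copy of $\ell_1$. The next
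theorem combines \cite[Th.~5.2 and Th.~5.12]{KSW}. There the passage
from wealthy to rich goes through a perturbation to so-called
$\eps$-fine pairs. This can be avoided by observing that the quotient
map has finite rank on every finite-dimensional extension of $Y$. The
converse implication is proved essentially as in \cite{KSW}.

\begin{thm}\label{rich}
Let $Y$ be a subspace of a space $X$ with the Daugavet property. The
following are equivalent.
\begin{enumerate}
\item[(i)] $Y$ is wealthy.
\item[(ii)] $Y$ is rich.
\item[(iii)] All subspaces of finite codimension in $Y$ are rich in $X$.
\end{enumerate}
In this case $\|J+T\|=1+\|T\|$ whenever $Y\subset Z\subset X$,
$J\colon Z\to X$ is the inclusion and $T\colon Z\to X$ has rank one.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iii). Let $Y_1$ have finite codimension in $Y$, and let
$q\colon X\to X/Y_1$ be the quotient map. Fix $x^*\in X^*$,
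$x,y\in S(X)$ and $\eps>0$. The space $Z=Y+\lin\{x,y\}$ has the Daugavet
property, and the restriction of $q\tplus x^*$ to $Z$ has finite rank.
Corollary~\ref{zero}, applied in $Z$, gives $z\in S(Z)$ with
$\|x+z\|>2-\eps$ and $\|(q\tplus x^*)(z-y)\|<\eps$. So $q$ is narrow.

The implication (iii)$\Rightarrow$(ii) is trivial. It remains to deduce
from (ii) the last assertion, which contains (i). Write
$Tw=\|T\|\,x^*(w)x$, where $x\in S(X)$ and $x^*\in S(X^*)$ has norm one
on $Z$. Given $0<\eps<1/3$, choose $y\in S(Z)$ with $x^*(y)>1-\eps$. By
(ii) there is $z\in S(X)$ such that
\[
\|x+z\|>2-\eps,\qquad \dist(z-y,Y)+|x^*(z-y)|<\eps.
\]
Since $y+Y\subset Z$, we can pick $w\in Z$ with $\|w-z\|<\eps$; then
$x^*(w)>1-3\eps$. If $f\in S(X^*)$ satisfies $f(x+z)>2-\eps$, then
$f(x)>1-\eps$ and $f(w)>1-2\eps$. Therefore
\[
(1+\eps)\|J+T\|\ge f(w+Tw)\ge1-2\eps+\|T\|(1-3\eps)(1-\eps),
\]
and it suffices to let $\eps\to0$.
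\end{proof}

\end{document}
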